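\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sharp exponents for double-phase orthotropic functionals]{The sharp range for Lipschitz regularity of double-phase orthotropic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $1<p\le q$ for which all local minimizers of
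\[
\sum_{i=1}^n\int_\Omega\big(|u_{x_i}|^p+a(x)|u_{x_i}|^q\big)\,dx
\]
are locally Lipschitz, as the weight $a\ge0$ ranges over a space $W^{s,r}$ with $0<s\le2$ and $sr>n$. H\"older weights and all borderline cases are included. We also show that smoothness of the weight cannot replace a bound on $q-p$: for $p\ge2$ and $q>p+4$, Lipschitz regularity fails in high dimension for a polynomial weight of degree four.
\end{abstract}

\maketitle

\section{Introduction}

We study the Lipschitz continuity of local minimizers of
\begin{equation}\label{funct}
\cF_0[u,\Omega]=\sum_{i=1}^n\int_\Omega\big(|u_{x_i}|^p+a(x)|u_{x_i}|^q\big)\,dx,
\end{equation}
where $\Omega\subset\R^n$ is bounded and open, $n\ge2$, $1<p\le q$, and $a\ge0$ is continuous. Two difficulties meet in this energy.

The first is the \emph{orthotropic structure}: the Hessian of the integrand may degenerate or blow up as soon as one component of the gradient vanishes. For $a\equiv0$ and $p\ge2$, Lipschitz regularity is proved in~\cite{BBLV}. Exponents depending on the direction are treated in~\cite{BB,BBL}, and Orlicz growth, which covers constant weights in~\eqref{funct}, in~\cite{LOS}. For $p\ge2$, H\"older continuity of the gradient in higher dimensions was recently obtained in~\cite{GLWZ}. For equations with nondifferentiable coefficients, Calder\'on--Zygmund estimates are proved in~\cite{Lee}.

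The second is the \emph{double phase structure}, which goes back to Zhikov~\cite{Zhikov}. For the isotropic energy $\int|\nabla u|^p+a(x)|\nabla u|^q$ with $a\in C^{0,\alpha}$, minimizers have a H\"older gradient if $q/p\le1+\alpha/n$. The same holds for bounded minimizers if $q\le p+\alpha$, and for $C^{0,\gamma}$ minimizers if $q<p+\alpha/(1-\gamma)$; see~\cite{CM1,CM2,BCM}, and~\cite{DM} for Sobolev weights. The Lavrentiev phenomenon may occur when $q-p>\alpha\max\{1,\frac{p-1}{n-1}\}$ \cite{ELM,BDS}, and is absent otherwise~\cite{HO}. For smooth weights it is absent whatever $p$ and $q$ are~\cite{Bor}.

The functional~\eqref{funct} was considered by Almi, Leone and Manzo. They proved in~\cite[Theorem~1.2]{ALM} that local minimizers are locally Lipschitz, with the estimate~\eqref{est} below, if
\begin{equation}\label{alm}
2\le p\le q,\qquad \frac qp<1+\frac\alpha n,\qquad a\in W^{1,\frac n{1-\alpha}}(\Omega),\qquad 0<\alpha\le1 .
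\end{equation}
They left open the case $p<2$, the case $q/p=1+\alpha/n$, and $C^1$ regularity in the plane.

We find the exact range of validity of their theorem, for each class of weights
\begin{equation}\label{hpa}
0\le a\in W^{s,r}_{loc}(\Omega),\qquad 0<s\le2,\qquad n/s<r\le\infty .
\end{equation}
Here $W^{s,r}$ is the Sobolev--Slobodeckij space, and $W^{s,\infty}$ means $C^{0,s}$ if $s\le1$ and $C^{1,s-1}$ if $s>1$. The H\"older exponents of such a weight in $\R^n$ and on almost every hyperplane are
\[
\alpha:=s-\frac nr,\qquad \bar\alpha:=s-\frac{n-1}r .
\]
The two relevant thresholds are
\[
\Gamma_1:=\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\},\qquad
\Gamma_2:=\begin{cases}\dfrac{p\,(p+\bar\alpha)}{n-1-p}&\text{if }p<n-1,\\[2mm] +\infty&\text{if }p\ge n-1.\end{cases}
\]

\begin{defn}
We call $U\in W^{1,p}(\Omega)$ a local minimizer of~\eqref{funct} if it has finite energy and $\cF_0[U,\Omega']\le\cF_0[U+\phi,\Omega']$ whenever $\Omega'\Subset\Omega$ and $\phi\in W^{1,p}_0(\Omega')$.
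\end{defn}

\begin{thm}[Lipschitz regularity]\label{thm:main}
Let $a$ satisfy~\eqref{hpa} and let $1<p\le q$ be such that
\begin{equation}\label{gap}
q-p\le\min\{\Gamma_1,\Gamma_2\}.
\end{equation}
Then every local minimizer $U$ of~\eqref{funct} is locally Lipschitz. If the inequality~\eqref{gap} is strict, then for every ball $B_R\Subset\Omega$
\begin{equation}\label{est}
\|\nabla U\|_{L^\infty(B_{R/3})}\le C\Big(1+\int_{B_R}|\nabla U|^p\,dx\Big)^{\Theta/p},
\end{equation}
where $\Theta=\Theta(n,p,q,s,r)$, and $C$ depends also on $R$ and on an upper bound for $\|a\|_{W^{s,r}(B_R)}$. Locally bounded local minimizers are locally Lipschitz under the sole condition $q-p\le\Gamma_1$.
\end{thm}

\begin{thm}[Optimality]\label{thm:sharp}
Let $n\ge2$, $1<p\le q$, and let $s,r$ be as in~\eqref{hpa}.
\begin{enumerate}[\rm(i)]
\item If $q-p>\Gamma_1$, there are a weight satisfying~\eqref{hpa}, smooth except at one point, and a bounded local minimizer which is not locally Lipschitz.
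\item If $q-p>\Gamma_2$, there are a weight satisfying~\eqref{hpa} and a local minimizer which is not locally bounded.
\item If $q-p=\min\{\Gamma_1,\Gamma_2\}$, then~\eqref{est} fails for every choice of $C$ and $\Theta$ with the dependence stated above.
\end{enumerate}
\end{thm}

We have $\min\{\Gamma_1,\Gamma_2\}\ge\alpha p/n$, with equality only for $p=n$. Thus, for $s=1$, Theorem~\ref{thm:main} extends~\eqref{alm} to all $p>1$, to $q/p=1+\alpha/n$, and beyond this value whenever $p\ne n$. For $r=\infty$ and $s<1$ it requires no derivative of the weight. Through $\bar\alpha$, the sharp range distinguishes $W^{1,n/(1-\alpha)}$ from $C^{0,\alpha}$ in high dimensions.

Combining our estimates with the preprint~\cite{GLWZ}, whose results are used nowhere else, we also answer the third question of~\cite{ALM}, in every dimension.

\begin{cor}\label{cor:C1}
Assume~\eqref{hpa}, \eqref{gap} and $p\ge2$. Then the gradient of every local minimizer is locally H\"older continuous.
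\end{cor}

In view of~\cite{Bor}, one might expect Theorem~\ref{thm:main} to hold for all $s>0$, so that smooth weights would need no restriction on $q$. This is false.

\begin{thm}[Polynomial weights]\label{thm:poly}
Let $p\ge2$ and $q>p+4$. There are a dimension $n$, a weight $a$ which is the square of a quadratic form on $\R^n$, and a bounded local minimizer of~\eqref{funct} near the origin which is not in $C^{0,\gamma'}_{loc}$ for any $\gamma'>1-\frac4{q-p}$.
\end{thm}

Since the weight need not be differentiable, we cannot differentiate the equation as in~\cite{ALM}. The usual freezing argument needs a $C^{1,\beta}$ estimate for the frozen problem, which we do not have for $p<2$. Our proof has four steps:

\emph{(i)} Minimizers are bounded if $q-p\le\Gamma_2$ (Proposition~\ref{p:bdd}). We use cut-off functions adapted to good slices, an idea from~\cite{BS,HS}, and a decay condition on the weight of the type introduced in~\cite{BCDM}.

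\emph{(ii)} If $q-p\le\Gamma_1$, the oscillation decays fast enough to make the rescaled integrand almost autonomous (Propositions~\ref{p:holder} and~\ref{p:littleo}). The use of H\"older continuity to widen the gap comes from~\cite{BCM}.

\emph{(iii)} A solution of the frozen equation which is uniformly close to a $1$-Lipschitz function is almost $1$-Lipschitz in a smaller ball (Corollary~\ref{c:frozen}). This replaces the $C^{1,\beta}$ estimate.

\emph{(iv)} We approximate $U$ at each scale by a frozen solution. By (iii), the Lipschitz constants of the approximations stay bounded (Proposition~\ref{p:key}).

Theorems~\ref{thm:sharp} and~\ref{thm:poly} are proved in Section~\ref{s:examples}.

\medskip
\noindent{\bf Outlook.} We do not determine the sharp range for $s>2$. For smooth weights, bounded minimizers and $p\ge2$, our results place the largest gap $q-p$ that is admissible in all dimensions between $2$ and $4$. We do not know whether Theorem~\ref{thm:poly} has an analogue in low dimension or for the isotropic energy.

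\section{Preliminaries}\label{s:prel}

We write $|z|_\gamma$ for the $\ell^\gamma$ norm of $z$, $j_\gamma(t)=|t|^{\gamma-2}t$, and $Q_t=(-t,t)^n$. Suprema and oscillations are essential ones. We set
\[
F(x,z)=|z|_p^p+a(x)|z|_q^q,\qquad A=\nabla_zF,\qquad H(x,t)=t^p+a(x)t^q .
\]
Then $F(x,z)\approx A(x,z)\cdot z\approx H(x,|z|)$. Since $(q-1)p'\ge q$, Young's inequality gives
\begin{equation}\label{young}
\eta^{q-1}|A(x,z)|\,t\le\eps\,\eta^qH(x,|z|)+C_\eps H(x,t)\qquad\text{for }\eta\in[0,1],\ t\ge0,\ \eps>0.
\end{equation}
A local minimizer $U$ satisfies
\begin{equation}\label{EL}
\int A(x,\nabla U)\cdot\nabla\phi\,dx=0
\end{equation}
for every compactly supported $\phi\in W^{1,p}(\Omega)$ of finite energy. Let $w=(\pm U-k)_+$ and let $0\le\eta\le1$ be Lipschitz with compact support. Then
\begin{equation}\label{cacc}
\int\eta^qH(x,|\nabla w|)\,dx\le C(n,p,q)\int H(x,w|\nabla\eta|)\,dx .
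\end{equation}
Indeed, if the right-hand side is finite, $\eta^qw$ is admissible in~\eqref{EL} and we apply~\eqref{young}.

Theorem~\ref{thm:main} is local. After multiplying $a$ by a cut-off function, we may and do assume in Sections~\ref{s:prel}--\ref{s:proof} that $0\le a\in W^{s,r}(\R^n)$. There, unless otherwise stated, the positive constants $c,C$ depend on $n,p,q,s,r$ and on an upper bound for $\|a\|_{W^{s,r}}$. The positive exponents $\theta,\Theta,N$ depend only on $n,p,q,s,r$. All of them may change from line to line.

\subsection{Auxiliary lemmas}
We use two standard facts~\cite[Sections 2.5.12, 2.5.13, 2.7.1]{Triebel}. If $f\in W^{s,r}(\R^d)$ with $d/r<s\le2$, then $f$ is continuous, $\|f\|_{L^\infty}\le C\|f\|_{W^{s,r}}$, and
\begin{equation}\label{zyg}
|f(x+h)-2f(x)+f(x-h)|\le C\|f\|_{W^{s,r}}|h|^{s-d/r}.
\end{equation}
Moreover, for each coordinate direction,
\begin{equation}\label{fubini}
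\big\|\,t\mapsto\|a|_{\{x_i=t\}}\|_{W^{s,r}(\R^{n-1})}\big\|_{L^r(\R)}\le C\|a\|_{W^{s,r}(\R^n)}.
\end{equation}

\begin{lem}\label{l:weight}
If $0\le f\in W^{s,r}(\R^d)$, $d/r<s\le2$ and $0<\eps\le1$, then
\[
f(x)\le(1+\eps)f(y)+C\eps^{-1}\|f\|_{W^{s,r}}|x-y|^{s-d/r}\qquad\text{for all }x,y.
\]
\end{lem}
\begin{proof}
Let $f_k=f(y+k(y-x))$, and let $D$ be the right-hand side of~\eqref{zyg} for $h=y-x$. Then $f_{k+1}-f_k\le f(y)-f(x)+(k+1)D$ for $k\ge0$. Summing, $0\le f_m\le f(y)+m(f(y)-f(x))+m^2D$. Take $m=\lceil1/\eps\rceil$.
\end{proof}

\begin{lem}\label{l:face}
Let $S\subset\R^d$ be a closed cube with side in $[1,2]$. Let $b$ be continuous on $S$, with $0\le b\le\Lambda$ and $b(x)\le2b(y)+\Lambda|x-y|^{\bar\alpha}$. If $1\le\tau\le q$ and $qd/\tau\le d+\bar\alpha$, then for $w\in W^{1,1}(S)$ and $0<\eps\le1$
\[
\int_Sb|w|^q\le C\eps^q\int_Sb|\nabla w|^q+C\Lambda\eps^{-\bar\alpha}\|w\|_{L^\tau(S)}^q,\qquad C=C(d,q,\bar\alpha).
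\]
\end{lem}
\begin{proof}
Consider the maximal dyadic subcubes $D$ of $S$ such that $\inf_Db\ge\Lambda\ell^{\bar\alpha}$, where $\ell$ is the side of $D$. They cover $\{b>0\}$ up to a null set, and
\[
\sup_Db\le C\inf_Db,\qquad \sup_Db\le C\Lambda\ell^{\bar\alpha}.
\]
The second bound is clear if $D=S$. Otherwise it holds because the parent of $D$ is not selected. Divide $D$ into equal cubes $D'$ with side in $[\eps\ell/2,\eps\ell]$. By the inequalities of Poincar\'e and H\"older, and since $d-qd/\tau\ge-\bar\alpha$,
\[
\int_{D'}|w|^q\le C\eps^q\int_{D'}|\nabla w|^q+C(\eps\ell)^{-\bar\alpha}\|w\|_{L^\tau(D')}^q .
\]
Multiply by $\sup_Db$ and sum over all the cubes, using $q\ge\tau$.
\end{proof}

\subsection{Rescaling}\label{s:rescale}
An integrand on $B_1$ is \emph{$\omega$-normalized} if it has the form
\[
G(x,z)=\lambda|z|_p^p+b(x)|z|_q^q,\qquad 0<\lambda\le1,\qquad 1-\lambda\le b\le1-\lambda+\omega .
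\]
We then set $G_0(z)=\lambda|z|_p^p+(1-\lambda)|z|_q^q$, so that
\begin{equation}\label{G0}
|z|_\infty-1\le G_0(z)\le G(x,z)\le G_0(z)+\omega|z|_q^q .
\end{equation}
Since $G/\lambda$ has the same form as $F$, inequality~\eqref{cacc} applies to its local minimizers.

Let $B_\rho(y)\subset\Omega$, $L>0$, $k\in\R$ and $a_0=\inf_{B_\rho(y)}a$. The function
\begin{equation}\label{rescale}
u(x)=\frac{U(y+\rho x)-k}{L\rho}
\end{equation}
is a local minimizer in $B_1$ for the integrand $G$ with $\lambda=(1+a_0L^{q-p})^{-1}$ and $b(x)=\lambda L^{q-p}a(y+\rho x)$. By Lemma~\ref{l:weight} with $\eps=\min\{1,\xi^{1/2}\}$, this integrand is $\omega$-normalized with
\begin{equation}\label{omega}
\omega=C(\xi^{1/2}+\xi),\qquad \xi:=\rho^\alpha L^{q-p}.
\end{equation}

\begin{lem}\label{l:DG}
Let $u$ be a local minimizer for an $\omega$-normalized integrand, with $\omega\le M$. If $u-k\le M$ in $B_\ell(y)\subset B_1$, then
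\[
\sup_{B_{\ell/2}(y)}u\le k+C(n,p,q,M)\,\ell^{-q}\,|\{u>k\}\cap B_\ell(y)|^{1/n}.
\]
\end{lem}
\begin{proof}
Let $V(h,t)=|\{u>h\}\cap B_t(y)|$, $k\le h<h'$ and $\ell/2\le t<t'\le\ell$. For a standard cut-off $\eta$ between $B_t(y)$ and $B_{t'}(y)$, inequalities~\eqref{cacc} and~\eqref{G0} give $\int|\nabla(\eta^q(u-h)_+)|\le C(t'-t)^{-q}V(h,t')$. By Sobolev's inequality,
\[
(h'-h)V(h',t)^{\frac{n-1}n}\le C(t'-t)^{-q}V(h,t').
\]
Thus $V_i=V(k+d-2^{-i}d,\ell/2+2^{-i-1}\ell)$ satisfies $V_{i+1}\le(C2^{(q+1)i}d^{-1}\ell^{-q}V_i)^{n/(n-1)}$. By~\cite[Lemma 7.1]{Giusti}, $V_i\to0$ if $d>C\ell^{-q}V_0^{1/n}$.
\end{proof}

\section{Boundedness and decay of the oscillation}

\begin{prop}\label{p:bdd}
Let $q-p\le\Gamma_2$ and $Q_1\Subset\Omega$. Let $U$ be a local minimizer and $K=1+\|U\|_{W^{1,p}(Q_1)}$. Then $U$ is bounded in $Q_{1/2}$ and $\int_{Q_{1/2}}H(x,|\nabla U|)\le CK^q$. If $q-p<\Gamma_2$, then also $\sup_{Q_{1/2}}|U|\le CK^\Theta$.
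\end{prop}
\begin{proof}
Let $d=n-1$ and $\tau=\max\{p,qd/(d+\bar\alpha)\}\le q$. If $p<d$, the condition $q-p\le\Gamma_2$ is equivalent to $\tau\le dp/(d-p)$. Hence, in all cases, on $d$-dimensional cubes with side in $[1,2]$,
\begin{equation}\label{GN}
\|w\|_{L^\tau}\le C\|w\|_{W^{1,p}}^\vartheta\|w\|_{L^p}^{1-\vartheta},
\end{equation}
where $0\le\vartheta\le1$, and $\vartheta<1$ unless $q-p=\Gamma_2$.

\noindent{\bf Step 1.} For $k\ge0$ and $w=(U-k)_+$ set
\[
E_k(t)=\int_{Q_t}H(x,|\nabla w|),\qquad J_k(t)=\int_{Q_t}(w^p+|\nabla w|^p),\qquad I_k(t)=\int_{Q_t}w^p.
\]
Fix $1/2\le\rho<\rho'\le1$ and let $\delta=\rho'-\rho$. By Chebyshev's inequality and~\eqref{fubini}, there is a set $T\subset(\rho,\rho')$ with $|T|\ge\delta/2$ such that the following holds for $t\in T$. The restrictions of $w$ to the faces of $Q_t$ are Sobolev functions,
\[
\int_{\partial Q_t}(w^p+|\nabla w|^p)\le\frac8\delta J_k(\rho'),\qquad\int_{\partial Q_t}w^p\le\frac8\delta I_k(\rho'),
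\]
and $a$ has $W^{s,r}$ norm at most $C/\delta$ on the hyperplanes $\{x_i=\pm t\}$. By Lemma~\ref{l:weight}, we may apply Lemma~\ref{l:face} on these faces with $\Lambda=C/\delta$.

Take $\eta(x)=|T\cap(|x|_\infty,+\infty)|/|T|$ in~\eqref{cacc}. Since $|\nabla\eta|\le2\delta^{-1}\mathbf 1_T(|x|_\infty)$, Lemma~\ref{l:face} and~\eqref{GN} yield
\[
E_k(\rho)\le C\delta^{-p}I_k(\rho')+C\delta^{-q}\eps^qE_k(\rho')+C\delta^{-q-q/p}\eps^{-\bar\alpha}\big(J_k^\vartheta I_k^{1-\vartheta}\big)^{q/p}(\rho').
\]
Choose $\eps=c\delta$ so that the coefficient of $E_k(\rho')$ is at most $1/2$. The iteration lemma~\cite[Lemma 6.1]{Giusti} removes this term, and we obtain
\begin{equation}\label{cacc2}
E_k(\rho)+J_k(\rho)\le\frac C{(\rho'-\rho)^N}\Big[I_k+\big(J_k^\vartheta I_k^{1-\vartheta}\big)^{q/p}\Big](\rho').
\end{equation}
With $k=0$, applied to $\pm U$, this is the energy bound.

\noindent{\bf Step 2.} The embedding $W^{1,p}\subset L^{p(1+1/n)}$ gives
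\begin{equation}\label{IJ}
I_k(t)\le C(k-h)^{-p/n}J_h(t)^{1+1/n}\qquad\text{for }0\le h<k .
\end{equation}
Let $k_i=k_0+1-2^{-i}$ and $Y_i=J_{k_i}(1/2+2^{-i-2})$. This sequence is nonincreasing. If $Y_0\le1$, then~\eqref{cacc2} and~\eqref{IJ} imply $Y_{i+1}\le C^{i+1}Y_i^{1+\theta}$. Here $\theta>0$, because $\vartheta<1$ or $q>p$. Therefore $U\le k_0+1$ in $Q_{1/2}$ as soon as $Y_0\le c$, and this is true for $k_0$ large.

If $\vartheta<1$, we can take $k_0=CK^\Theta$. To see this, use~\eqref{cacc2} with $\rho=3/4$, $\rho'=1$, and~\eqref{IJ} with $h=0$. The same argument applies to $-U$.
\end{proof}

From now on we set
\[
\gamma_0:=\frac{(p-n)_+}{p-1},\qquad\text{so that}\qquad\Gamma_1=\frac\alpha{1-\gamma_0}.
\]
For $p>n$, a truncation familiar from problems with measure data improves Morrey's exponent $1-n/p$ to $\gamma_0$.

\begin{prop}\label{p:holder}
In the setting of Proposition~\ref{p:bdd}, let $p>n$. Then $\osc_{B_\rho}U\le CK^{q/(p-1)}\rho^{\gamma_0}$ for every ball $B_\rho\subset Q_{1/4}$.
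\end{prop}
\begin{proof}
Let $O=\osc_{B_\rho}U$, and let $\eta$ be a cut-off between $Q_{1/4}$ and $Q_{1/2}$. Testing~\eqref{EL} with $\eta\min\{(U-\inf_{B_\rho}U)_+,O\}$, we get
\[
\int_{B_\rho}|\nabla U|^p\le C\,O\int_{Q_{1/2}}|A(x,\nabla U)|\le CK^qO .
\]
Morrey's inequality now gives $O^p\le CK^q\rho^{p-n}O$.
\end{proof}

The case $q-p=\Gamma_1$ requires a little more. We use Moser's logarithmic estimate and, in the spirit of~\cite{EL}, the Riesz measure of a truncation of $U$.

\begin{prop}\label{p:littleo}
Let $q-p\le\Gamma_1$, let $U$ be a local minimizer, and set $O(\rho)=\osc_{B_\rho(x_0)}U$. If $O(\rho)\le K\rho^{\gamma_0}$ for small $\rho$, then $O(\rho)=o(\rho^{\gamma_0})$ as $\rho\to0$.
\end{prop}
\begin{proof}
Balls are centered at $x_0$, $\rho\le1$ is small, and constants may depend on $K$.

\noindent{\bf Step 1.} Fix $k\in[\inf_{B_\rho}U,\sup_{B_\rho}U]$, and let $v$ be either $(U-k)_+$ or $(k-U)_+$. By~\eqref{EL}, the distribution $\mu=\dv A(x,\nabla v)$ is the same for both choices. It is a nonnegative Radon measure: test~\eqref{EL} with $\psi\min\{1,v/h\}$, where $0\le\psi\in C_c^\infty$, and let $h\to0$.

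Let $0<\kappa\le K\rho^{\gamma_0}$, and let $\eta\in C_c^\infty(B_\rho)$ satisfy $0\le\eta\le1$ and $|\nabla\eta|\le C/\rho$. We claim that
\begin{equation}\label{log}
\rho^{p-n}\int\eta^q|\nabla\log(v+\kappa)|^p\,dx\le C+C\kappa^{1-p}\rho^{p-n}\mu(\supp\eta).
\end{equation}
Put $H_0(t)=t^p+(\inf_{B_\rho}a)t^q$, $V=(v+\kappa)/\rho$ and $\Psi(v)=\rho V/H_0(V)$. Then
\[
-\Psi'(v)\ge\frac{p-1}{H_0(V)},\qquad\Psi(0)\le\rho^p\kappa^{1-p}.
\]
Testing~\eqref{EL} with $\eta^q(\Psi(v)-\Psi(0))$ gives
\[
\int A(x,\nabla v)\cdot\nabla(\eta^q\Psi(v))\,dx=-\Psi(0)\int\eta^q\,d\mu .
\]
By~\eqref{young},
\[
\int\eta^q\frac{H(x,|\nabla v|)}{H_0(V)}\le C\int_{B_\rho}\frac{H(x,V)}{H_0(V)}+C\rho^p\kappa^{1-p}\mu(\supp\eta).
\]
In $B_\rho$ we have $\rho^\alpha V^{q-p}\le(2K)^{q-p}$, so $H(x,V)\le CH_0(V)$ by Lemma~\ref{l:weight}. Since $(|\nabla v|/V)^p\le1+H_0(|\nabla v|)/H_0(V)$, the claim follows.

\noindent{\bf Step 2: $p\le n$.} Suppose $O=O(\rho)>0$. Replacing $U$ by $-U$ if needed, $v=U-\inf_{B_\rho}U$ is at least $O/2$ on half of $B_{\rho/2}$. For this level, $\mu=0$ in $B_\rho$. Take $\kappa=\delta O$ with $0<\delta<1/4$. Poincar\'e's inequality for $(\log\frac{O}{2(v+\kappa)})_+$ and~\eqref{log} give
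\[
|\{v<\kappa\}\cap B_{\rho/2}|\le C\rho^n/|\log(4\delta)|.
\]
The function $u=-v(x_0+\rho\,\cdot)/\kappa$ is a rescaling~\eqref{rescale} of $-U$ with $\xi\le K^{q-p}$, whatever $\delta$ is. Lemma~\ref{l:DG} at the level $-1$ gives $u\le-1+C|\log(4\delta)|^{-1/n}$ in $B_{1/4}$. For a small $\delta$ independent of $\rho$, this is at most $-1/2$. Thus $O(\rho/4)\le(1-\delta/2)O(\rho)$, and $O(\rho)\to0$.

\noindent{\bf Step 3: $p>n$.} Take $k=U(x_0)$, so that $\mu$ does not depend on $\rho$. By the maximum principle, each of the two functions $v$ vanishes somewhere on $\partial B_{\rho/2}$, and attains on this sphere its maximum over $\overline B_{\rho/2}$. Choose $\eta$ supported in $B_\rho\setminus\{x_0\}$ and equal to $1$ on $B_{2\rho/3}\setminus B_{\rho/3}$. Let
\[
\kappa^{p-1}>\rho^{p-n}\mu(B_\rho\setminus\{x_0\}).
\]
If $\kappa\le K\rho^{\gamma_0}$, then~\eqref{log} and Morrey's inequality on the annulus bound the oscillation of $\log(v+\kappa)$ on $\partial B_{\rho/2}$ by $C$. Hence $O(\rho/2)\le C\kappa$. This is trivial for larger $\kappa$. We conclude that
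\[
O(\rho/2)\le C\rho^{\gamma_0}\mu(B_\rho\setminus\{x_0\})^{1/(p-1)}=o(\rho^{\gamma_0}).\qedhere
\]
\end{proof}

\section{Local energy estimates}

\subsection{Caccioppoli-type inequalities}
For $0<\lambda\le1$ and $0<\eps\le1$, consider the regularized frozen equation
\begin{equation}\label{frozen}
\sum_{i=1}^n\big(\varphi'(v_{x_i})\big)_{x_i}=0,\qquad\varphi(t)=\lambda(\eps^2+t^2)^{p/2}+(1-\lambda)(\eps^2+t^2)^{q/2}.
\end{equation}
If $v$ is a solution and $L\ge1$, then $\pm v(y+\rho\,\cdot)/(L\rho)$ solves an equation of the same family. In this subsection, constants depend only on $n,p,q$ and on the bound $M$ below, and not on $\lambda$ or $\eps$.

The next proof uses test functions that mix two derivatives, as in~\cite{BBLV}. For $p\ge2$, closely related estimates are in~\cite[Lemmas 3.2 and 4.1]{GLWZ}. An integration by parts lets us include $p<2$, also when $q>2$.

\begin{prop}\label{p:cac}
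Let $v\in C^\infty(B_1)$ solve~\eqref{frozen}, with $|\nabla v|_\infty\le M$. Let $w=(\pm v_{x_k}-h)_+$ with $h\ge1/2$. Then for real $m\ge2$ and $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$,
\begin{equation}\label{cacw}
\int|\nabla(w^{m+1}\eta)|^2\le Cm^4Z,\qquad Z:=\big(\|\nabla\eta\|_{L^\infty}^2+\|D^2\eta\|_{L^\infty}\big)\int_{\supp\eta}w^{2m-2}.
\end{equation}
Consequently,
\begin{equation}\label{supw}
\sup_{B_{1/4}}w\le C\Big(\int_{B_{1/2}}w\Big)^\theta,\qquad\theta=\theta(n)>0.
\end{equation}
\end{prop}
\begin{proof}
Write $\varphi=\varphi_-+\varphi_+$, where $\varphi_-$ collects the terms of growth less than $2$. Let $\lambda_-\in\{0,\lambda,1\}$ be the sum of their coefficients. The second derivative of $(\eps^2+t^2)^{\gamma/2}$ is comparable to $(\eps^2+t^2)^{(\gamma-2)/2}$. Hence, on $[-M,M]$,
\[
0\le\varphi_+''\le C,\qquad|\varphi'|\le C,\qquad|\varphi_-'|\le C\lambda_-,\qquad\varphi''\ge c\lambda_-,
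\]
and $\varphi''(t)\ge c$ if moreover $|t|\ge1/2$. With $\mu_i=\varphi''(v_{x_i})$, it follows that $\mu_k\ge c$ on $\{w>0\}$ and
\begin{equation}\label{mu}
\varphi_+''(v_{x_i})\le C\sqrt{\mu_i},\qquad|\varphi_-'(v_{x_i})|\le C\min\{1,\sqrt{\mu_j}\}\qquad\text{for all }i,j.
\end{equation}
Differentiating~\eqref{frozen} gives $\sum_i\int\mu_iv_{x_ix_j}\psi_{x_i}=0$, where $\mu_iv_{x_ix_j}=(\varphi'(v_{x_i}))_{x_j}$. Set
\[
X=\sum_i\int\mu_iw_{x_i}^2w^{2m-2}\eta^2,\qquad Y_j=\sum_i\int\mu_iv_{x_ix_j}^2w^{2m}\eta^2 .
\]
We may assume that the sign in $w$ is $+$. Take $j=k$ and $\psi=w^{2m-1}\eta^2$, and integrate by parts:
\[
(2m-1)X=\sum_i\int\varphi'(v_{x_i})\big(w^{2m-1}(\eta^2)_{x_i}\big)_{x_k}\le C(2m-1)\sqrt{XZ}+CZ .
\]
Thus $X\le CZ$. Next take $\psi=v_{x_j}w^{2m}\eta^2$, and integrate by parts only in the term containing both $\varphi_-$ and $\nabla\eta$:
\begin{align*}
Y_j={}&-2m\sum_i\int\mu_iv_{x_ix_j}v_{x_j}w^{2m-1}w_{x_i}\eta^2-\sum_i\int\varphi_+''(v_{x_i})v_{x_ix_j}v_{x_j}w^{2m}(\eta^2)_{x_i}\\
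&+\sum_i\int\varphi_-'(v_{x_i})\big(v_{x_j}w^{2m}(\eta^2)_{x_i}\big)_{x_j}.
\end{align*}
By~\eqref{mu}, the three sums are bounded respectively by
\[
Cm\sqrt{Y_jX},\qquad C\sqrt{Y_jZ},\qquad C\big(\sqrt{Y_jZ}+m\sqrt{XZ}+Z\big).
\]
Hence $Y_j\le Cm^2Z$. Keeping the term $i=k$ in $Y_j$ and summing over $j$, we get $\int|\nabla w|^2w^{2m}\eta^2\le Cm^2Z$. This implies~\eqref{cacw}.

Let $\chi=n/(n-1)$, $e_0=2$ and $e_{i+1}=\chi(e_i+4)$, so that $e_i\approx\chi^i$. Let $N_i$ be the $L^{e_i}$ norm of $w$ on the ball of radius $1/4+2^{-i-2}$. Sobolev's inequality and~\eqref{cacw} with $2m-2=e_i$ give
\[
N_{i+1}\le C^{\frac{i+1}{e_i+4}}N_i^{\frac{e_i}{e_i+4}} .
\]
The series $\sum\frac{i+1}{e_i+4}$ converges, and $2\theta:=\prod\frac{e_i}{e_i+4}$ is positive. Therefore $\sup_{B_{1/4}}w\le CN_0^{2\theta}$. Since $w\le M$, \eqref{supw} follows.
\end{proof}

\begin{cor}\label{c:frozen}
Let $v\in C^\infty(B_1)$ solve~\eqref{frozen}.
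\begin{enumerate}[\rm(a)]
\item We have $\sup_{B_{1/2}}|\nabla v|\le C(n,p,q)\big(1+\int_{B_1}|\nabla v|\big)$.
\item If $|\nabla v|_\infty\le M$, and $g$ is Lipschitz in $B_1$ with $|\nabla g|_\infty\le1$, then
\[
\sup_{B_{1/4}}|\nabla v|_\infty\le1+C\|v-g\|_{L^\infty(B_1)}^\theta .
\]
\end{enumerate}
\end{cor}
\begin{proof}
(a) This type of bound is known~\cite{LOS}, but it follows quickly from~\eqref{supw}. Let $y$ maximize $(3/4-|x|)^n|\nabla v(x)|_\infty$ over $\overline B_{3/4}$, and set $2\rho=3/4-|y|$ and $L=|\nabla v(y)|_\infty$. It suffices to bound $\rho^nL$, and we may assume $L\ge1$. The function $\tilde v=v(y+\rho\,\cdot)/(L\rho)$ satisfies $|\nabla\tilde v|_\infty\le2^n$ in $B_1$ and $|\nabla\tilde v(0)|_\infty=1$. By~\eqref{supw} with $h=1/2$, we have $\int_{B_{1/2}}|\nabla\tilde v|\ge c$. Hence $\rho^nL\le C\int_{B_1}|\nabla v|$.

(b) Let $|v-g|\le\delta^2$. We may assume $0<\delta\le1/8$. Set $w=(\pm v_{x_k}-1-2\delta)_+$. On a segment of length $\delta$ parallel to the $x_k$-axis, the increment of $\pm v$ is at most $\delta+2\delta^2$. So $w$ vanishes somewhere on each such segment. By~\eqref{cacw} with $m=2$,
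\[
\int_{B_{1/2}}w^3\le\delta\int_{B_{3/4}}|\nabla(w^3)|\le C\delta .
\]
We conclude by~\eqref{supw}.
\end{proof}

\subsection{Approximation}
The following is an orthotropic counterpart of the quantitative harmonic approximation in~\cite{BCM}.

\begin{prop}\label{p:approx}
Let $u$ be a local minimizer in $B_1$ for an $\omega$-normalized integrand $G$, with $0<\omega\le1$ and $|u|\le2n$. For every sufficiently small $\eps$ there is a solution $v\in C^\infty(B_{1/2})$ of~\eqref{frozen} such that
\[
\sup_{B_{1/4}}|\nabla v|\le C,\qquad\sup_{B_{1/8}}|u-v|\le C\omega^\theta,
\]
where $C$ and $\theta$ depend only on $n,p,q$.
\end{prop}
\begin{proof}
Define $\sigma$ and $\delta$ by $\delta=\sigma^{q+1}$ and $\omega=\sigma\delta^{2q}$. If $\sigma\ge1/100$ we take $v=0$, so assume $\sigma<1/100$.

\noindent{\bf Step 1.} By~\eqref{cacc} and~\eqref{G0}, $\int_{B_{7/8}}(G(x,\nabla u)+|\nabla u|)\le C$. Hence there is $t\in[1/2,3/4]$ with
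\begin{equation}\label{shell}
\int_{B_{t+2\sigma}\setminus B_{t-\sigma}}G(x,\nabla u)\le C\sigma .
\end{equation}
The mollification $u_\delta$ of $u$ at scale $\delta$ satisfies $\|u_\delta\|_{C^2(B_{t+\sigma})}\le C\delta^{-2}$ and $\int_{B_{t+\sigma}}|u-u_\delta|\le C\delta$.

On $\partial B_t$, the function $u_\delta$ satisfies the bounded slope condition with constant $C\delta^{-2}$. Therefore $\sum_i\int_{B_t}\varphi(v_{x_i})$ has a minimizer $v$ among Lipschitz functions with these boundary values, and $|v|\le2n$, $|\nabla v|\le C\delta^{-2}$ \cite[Chapter 1]{Giusti}. On bounded gradients~\eqref{frozen} is uniformly elliptic, so $v$ is smooth in $B_t$. We take $\eps$ so small that $|\sum_i\varphi(z_i)-G_0(z)|\le\sigma$ for $|z|\le C\delta^{-2}$. Then
\begin{equation}\label{vmin}
\int_{B_t}G_0(\nabla v)\le\int_{B_t}G_0(\nabla\psi)+C\sigma\qquad\text{for }\psi=u_\delta\text{ and }\psi=\tfrac12(u_\delta+v).
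\end{equation}
By Jensen's inequality, $\int_{B_t}G_0(\nabla u_\delta)\le C$. Hence $\int_{B_t}(|\nabla v|+|\nabla u_\delta|)\le C$, and Corollary~\ref{c:frozen}(a) gives $|\nabla v|\le C_0$ in $B_{1/4}$.

\noindent{\bf Step 2.} Let $\eta$ be a cut-off between $B_t$ and $B_{t+\sigma}$. Define $\hat u=v$ in $B_t$ and $\hat u=\eta u_\delta+(1-\eta)u$ elsewhere. On $\Sigma=B_{t+\sigma}\setminus B_t$, by~\eqref{G0}, \eqref{shell} and Jensen's inequality,
\[
\int_\Sigma G(x,\nabla\hat u)\le C\int_\Sigma\big(G(x,\nabla u)+G_0(\nabla u_\delta)+\omega\delta^{-2q}+\sigma^{-q}|u-u_\delta|\big)\le C\sigma .
\]
Jensen's inequality and the minimality of $u$ now give
\[
\int_{B_t}G_0(\nabla u_\delta)\le\int_{B_{t+\sigma}}G(x,\nabla u)\le\int_{B_{t+\sigma}}G(x,\nabla\hat u)\le\int_{B_t}G_0(\nabla v)+C\sigma .
\]
Together with~\eqref{vmin}, this shows that $\int_{B_t}D\le C\sigma$, where
\[
D=G_0(\nabla u_\delta)+G_0(\nabla v)-2G_0\big(\tfrac12(\nabla u_\delta+\nabla v)\big).
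\]
Fix $i$, and let $S=|(u_\delta)_{x_i}|+|v_{x_i}|$ and $e=|(u_\delta-v)_{x_i}|$. The uniform convexity of powers gives $D\ge c(\lambda S^{p-2}+(1-\lambda)S^{q-2})e^2$. Thus $e\le C(DS)^{1/2}$ where $S\ge1$, and $e\le CD^{1/(q+2)}$ where $S\le1$. By the inequalities of H\"older and Poincar\'e,
\begin{equation}\label{L1}
\int_{B_{1/2}}|u-v|\le C\sigma^{1/(q+2)}.
\end{equation}

\noindent{\bf Step 3.} Let $y\in B_{1/8}$, $\ell\le1/8$ and $k=v(y)+(C_0+1)\ell$. In $B_\ell(y)$, the inequality $u>k$ implies $u-v>\ell$. By Lemma~\ref{l:DG} and~\eqref{L1},
\[
u-v\le C\ell+C\ell^{-q-1}\sigma^{\frac1{n(q+2)}}\qquad\text{in }B_{\ell/2}(y).
\]
Choose $8\ell=\sigma^{1/(n(q+2)^2)}$, and argue in the same way for $v-u$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{The key estimate}
The next statement requires no bound on $q-p$.

\begin{prop}\label{p:key}
There are $\eps_*,C>0$ with the following property. If $U$ is a local minimizer, $B_{2\rho}(x_0)\subset\Omega$, $L>0$, and
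\[
\osc_{B_{2\rho}(x_0)}U\le L\rho,\qquad\rho^\alpha L^{q-p}\le\eps_*,
\]
then $|\nabla U|\le CL$ almost everywhere in $B_\rho(x_0)$.
\end{prop}
\begin{proof}
Fix $y\in B_\rho(x_0)$ and let $\rho_i=32^{-i}\rho$. We construct Lipschitz functions $g_i$ and numbers $L_i>0$, $\delta_i\le1$ such that
\begin{equation}\label{ind}
|\nabla g_i|_\infty\le L_i,\qquad|U-g_i|\le\delta_iL_i\rho_i\qquad\text{in }B_{\rho_i}(y).
\end{equation}
We start with a constant $g_0$, $L_0=L$ and $\delta_0=1$.

Assume~\eqref{ind}, and rescale $U$ and $g_i$ as in~\eqref{rescale}, with parameters $\rho_i$, $L_i$ and $k=g_i(y)$. The resulting functions satisfy $|\nabla g|_\infty\le1$, $|u-g|\le\delta_i$ and $|u|\le2n$ in $B_1$. Suppose that $\xi_i:=\rho_i^\alpha L_i^{q-p}\le\xi_*$, where $\xi_*\le1$ is a constant for which~\eqref{omega} gives $\omega\le1$. Proposition~\ref{p:approx} provides a solution $v$ of~\eqref{frozen} with
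\[
|\nabla v|\le C,\qquad|u-v|\le C\xi_i^\theta,\qquad|v-g|\le\delta_i+C\xi_i^\theta\qquad\text{in }B_{1/8}.
\]
Apply Corollary~\ref{c:frozen}(b) in $B_{1/8}$, and let $g_{i+1}$ be $v$ scaled back. Then~\eqref{ind} holds at step $i+1$ with
\[
L_{i+1}=L_i\big(1+C_1(\delta_i+\xi_i)^{\theta_1}\big),\qquad\delta_{i+1}=C_1\xi_i^{\theta_1},
\]
for fixed $C_1>0$ and $\theta_1\in(0,1]$.

Set $\bar L=2(1+2C_1)L$, so that $L_1\le\bar L/2$. As long as $L_i\le\bar L$, we have $\xi_i\le C\eps_*32^{-i\alpha}$. If $\eps_*$ is small, these bounds imply $\xi_i\le\xi_*$, $\delta_{i+1}\le1$ and
\[
\prod_{j=1}^i\big(1+C_1(\delta_j+\xi_j)^{\theta_1}\big)\le2 .
\]
Hence $L_{i+1}\le\bar L$, and the construction continues indefinitely. By~\eqref{ind}, $\osc_{B_{\rho_i}(y)}U\le CL\rho_i$ for all $i$ and all $y\in B_\rho(x_0)$. The mollifications of $U$ at the scales $\rho_i$ therefore have gradient bounded by $CL$ in $B_\rho(x_0)$, and so does $U$.
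\end{proof}

\subsection{Main proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By covering and scaling, it suffices to bound $\nabla U$ in $Q_{1/8}$ when $Q_1\Subset\Omega$. We may assume that $U$ has zero mean in $Q_1$. There is $K_1\ge1$ such that
\begin{equation}\label{osc}
\osc_{B_\rho}U\le K_1\rho^{\gamma_0}\qquad\text{for every ball }B_\rho\subset Q_{1/4}.
\end{equation}
For $p>n$ this is Proposition~\ref{p:holder}. For $p\le n$ it follows from Proposition~\ref{p:bdd}, or from the assumption that $U$ is bounded. This is the only use of $\Gamma_2$. If~\eqref{gap} is strict, then $K_1\le C(1+\|\nabla U\|_{L^p(Q_1)})^\Theta$.

Let $x_0\in\overline Q_{1/8}$, and suppose first that $q-p<\Gamma_1$. Then $\nu=\alpha-(1-\gamma_0)(q-p)>0$. With $L=2K_1\rho^{\gamma_0-1}$ we have $\osc_{B_{2\rho}(x_0)}U\le L\rho$ and $\rho^\alpha L^{q-p}=(2K_1)^{q-p}\rho^\nu$. Proposition~\ref{p:key} applies with $\rho=cK_1^{-(q-p)/\nu}$, and gives
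\[
\|\nabla U\|_{L^\infty(Q_{1/8})}\le CK_1^{\alpha/\nu}.
\]
This proves Lipschitz continuity, and also~\eqref{est} when~\eqref{gap} is strict.

If $q-p=\Gamma_1$, take $L=\eps_*^{1/(q-p)}\rho^{\gamma_0-1}$, so that $\rho^\alpha L^{q-p}=\eps_*$. By~\eqref{osc} and Proposition~\ref{p:littleo}, $\osc_{B_{2\rho}(x_0)}U\le L\rho$ for small $\rho$. By Proposition~\ref{p:key}, $U$ is Lipschitz near $x_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C1}]
We use the following case of~\cite[Theorem 1.2]{GLWZ}. Let $p\ge2$ and $f\in C^1(\R)$, with $\Lambda^{-1}|t|^{p-2}\le f'(t)\le\Lambda|t|^{p-2}$. Then Lipschitz solutions of $\sum_i(f(v_{x_i}))_{x_i}=0$ satisfy, on interior balls,
\[
R^\beta[\nabla v]_{C^{0,\beta}(B_{R/2})}\le C\|\nabla v\|_{L^\infty(B_R)},
\]
with $\beta,C>0$ depending on $n,p,\Lambda$. It is stated for $n\ge3$; the case $n=2$ follows by adding a variable.

We may assume $|\nabla U|\le L$, and we let constants depend on $L$. Rescale $U$ on a small ball $B_\rho(y)$ as in~\eqref{rescale}, with $k=U(y)$. Then $\lambda\ge c$ and $\omega\le C\rho^{\alpha/2}$. The minimizers $v$ constructed in Proposition~\ref{p:approx} have boundary values and Lipschitz bounds independent of $\eps$. As $\eps\to0$, a subsequence converges uniformly to a Lipschitz minimizer $v_0$ of $\int G_0$ satisfying the same estimates.

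The quoted result applies to $v_0$ in $B_{1/4}$, after modifying $f=\lambda pj_p+(1-\lambda)qj_q$ outside a fixed bounded interval. Thus, for $\rho'\le\rho/16$, the function $U$ differs in $B_{\rho'}(y)$ from an affine function by at most $C\rho^{1+\theta}+C\rho'(\rho'/\rho)^\beta$. Choose $\rho'=\rho^{1+\theta/2}$ and apply Campanato's characterization of H\"older spaces.
\end{proof}

\section{Counterexamples}\label{s:examples}

In this section constants may depend on all the fixed parameters of a construction.

\subsection{Homogeneous barriers}
We need a slightly more general integrand. Write $X=(X',t)\in\R^{d-1}\times\R$. Let $v_1,\dots,v_n$ span $\R^d$, and assume that the reflection $t\mapsto-t$ permutes these vectors up to sign. Set
\[
\widetilde F(X,\zeta)=\sum_{i=1}^n\big(|v_i\cdot\zeta|^p+a(X)|v_i\cdot\zeta|^q\big),\qquad\widetilde A=\nabla_\zeta\widetilde F .
\]

\begin{lem}\label{l:barrier}
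Let $q>p$, $0<\gamma<1$ and $(1-\gamma)p<d$. Let $a\ge0$ be continuous, even in $t$, and homogeneous of degree $(1-\gamma)(q-p)$. Let $W\in C^1(\R^{d-1})$, with $W(0)>0$ and $\{W\ge0\}$ compact. Suppose that $V=t^\gamma W(X'/t)$ satisfies
\[
\dv\widetilde A(X,\nabla V)\ge0\qquad\text{in a neighborhood of }\mathcal C=\{t>0,\ V\ge0\},
\]
in the sense of distributions. For $0\le\rho<1$, let $a_\rho$ be even in $t$, with $0\le a_\rho\le a$ and $a_\rho=a$ for $|X|\ge\rho$. Let $u_\rho$ minimize the energy with weight $a_\rho$ in $B_1$, with boundary datum the odd extension of $V_+$.

Then $u_\rho$ is bounded and odd in $t$, $\|\nabla u_\rho\|_{L^p(B_1)}\le C$ independently of $\rho$, and
\[
u_\rho\ge V_\rho:=(V-\rho^\gamma\max W)_+\qquad\text{in }B_1^+=B_1\cap\{t>0\}.
\]
In particular, $u_0$ is not of class $C^{0,\gamma'}$ near the origin for any $\gamma'>\gamma$.
\end{lem}
\begin{proof}
The energy density of the datum is at most $C|X|^{(\gamma-1)p}$, which is integrable. So $u_\rho$ exists and satisfies the gradient bound. It is unique by strict convexity, hence odd in $t$. By truncation it is bounded, and nonnegative in $B_1^+$.

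Let $\phi=(V_\rho-u_\rho)_+$ in $B_1^+$, extended by zero. Then $\phi\in W^{1,p}_0(B_1)$ has finite energy, vanishes outside $\mathcal C$, and satisfies $0\le\phi\le C|X|^\gamma$. On $\mathcal C$ we have $|\widetilde A(X,\nabla V)|\le C|X|^{(\gamma-1)(p-1)}$, which belongs to $L^{p'}(B_1)$. We can test the inequality for $V$ with $\phi$ multiplied by a cut-off vanishing in $B_\eps$. The gradient of the cut-off contributes $O(\eps^{d-(1-\gamma)p})$. Hence $\int\widetilde A(X,\nabla V)\cdot\nabla\phi\le0$.

Where $\phi>0$ we have $t>\rho$, and so $a_\rho=a$. The equation for $u_\rho$ therefore gives
\[
\int_{\{\phi>0\}}\big(\widetilde A(X,\nabla V)-\widetilde A(X,\nabla u_\rho)\big)\cdot(\nabla V-\nabla u_\rho)\le0 .
\]
By strict monotonicity, $\phi=0$. Finally, if $u_0$ is continuous near the origin, then $u_0(0)=0$ and $u_0(0,t)\ge W(0)t^\gamma$ for small $t>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
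We use the following consequence of scaling. If $f$ is supported in a ball of radius $C\delta$ in $\R^d$, $\delta\le1$, and $|D^if|\le C\delta^{-i}$ for $i\le2$, then
\begin{equation}\label{bump}
\|f\|_{W^{s,r}(\R^d)}\le C\delta^{d/r-s}.
\end{equation}
The first weight is supported in a double cone, as in~\cite{Zhikov,ELM}. The second example is singular along a line, as in~\cite{Giaquinta}.

\smallskip
\noindent{\bf Step 1: a barrier for every $\gamma\in(\gamma_0,1)$.} Let $q>p$. We verify the assumptions of Lemma~\ref{l:barrier} with $d=n$ and $\widetilde F=F$. Set
\[
\beta=(1-\gamma)(q-p),\qquad\sigma=(1-\gamma)(p-1).
\]
Since $\gamma>\gamma_0$, we have $\sigma<n-1$, and hence $(1-\gamma)p<n$. Fix $\kappa\in(\frac\sigma{n-1},1)$ and an odd integer $k>1/(p-1)$. For $0<\delta<1$, let $h$ be the even function with $h(0)=0$ and
\[
h'(\tau)=\gamma(\kappa\tau)^{\frac1{q-1}}\big(1-\tau^2/\delta^2\big)^k\qquad\text{for }\tau\ge0 .
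\]
Set $W(y)=1+\sum_{i<n}h(y_i)$. Since $h$ is bounded above and tends to $-\infty$, the set $\{W\ge0\}$ lies in an open ball $D\subset\R^{n-1}$. With $t=x_n$ and $y=x'/t$,
\[
V_{x_i}=t^{\gamma-1}h'(y_i),\qquad V_t=t^{\gamma-1}S(y),\qquad S(y)=\gamma+\sum_{i<n}\big(\gamma h(y_i)-y_ih'(y_i)\big).
\]
The function $\gamma h-\tau h'$ is of class $C^1$. It is at least $-\delta$ on $[0,\delta]$. It is nondecreasing on $[\delta,\infty)$, because $h',h''\le0$ there. We fix $\delta$ so small that $S>\gamma\kappa^{1/(q-1)}$ everywhere.

The field $Z$ with components
\[
Z_i(y)=j_q(h'(y_i))=\kappa\gamma^{q-1}y_i\,j_q\big((1-y_i^2/\delta^2)^k\big)
\]
is of class $C^1$, and $y\cdot Z\le\kappa\gamma^{q-1}|y|^2<S^{q-1}|y|^2$ for $y\ne0$. Choose $0\le m\in C_c^\infty(\R^{n-1})$ equal to $e^{-N|y|^2/2}$ on $D$, and let
\[
a(x)=\Lambda|t|^\beta m(x'/|t|),
\]
with $a=0$ for $t=0$. This weight is smooth outside the origin. For $t>0$ and $y\in D$,
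\[
\sum_{i=1}^n\big(a\,j_q(V_{x_i})\big)_{x_i}=\Lambda t^{-\sigma-1}m\Big[R(y)+N\big(S^{q-1}|y|^2-y\cdot Z\big)\Big],
\]
where $R=\dv Z-\sigma S^{q-1}-y\cdot\nabla(S^{q-1})$. The function $R$ is continuous, and $R(0)=((n-1)\kappa-\sigma)\gamma^{q-1}>0$. Hence the bracket is positive on $\overline D$ if $N$ is large. Similarly,
\[
\sum_{i=1}^n\big(j_p(V_{x_i})\big)_{x_i}=t^{-\sigma-1}\Big[\sum_{i<n}(j_p\circ h')'(y_i)-\sigma S^{p-1}-y\cdot\nabla(S^{p-1})\Big].
\]
Now $j_p\circ h'$ is the product of $\operatorname{sgn}(\tau)|\tau|^{(p-1)/(q-1)}$ and a $C^1$ function which is positive at $0$. So it is locally absolutely continuous, with derivative locally bounded below. The last bracket is thus bounded below on $D$. For $\Lambda$ large we obtain $\dv A(x,\nabla V)\ge0$ in the cone over $D$.

\smallskip
\noindent{\bf Step 2: proof of (i).} If $q-p>\Gamma_1$, choose $\gamma$ so close to $\gamma_0$ that $\beta>\alpha$. A dyadic partition of unity and~\eqref{bump} give $\|a\|_{W^{s,r}(B_1)}\le C\sum_{i\ge0}2^{-i(\beta-\alpha)}<\infty$. Lemma~\ref{l:barrier} with $\rho=0$ provides the minimizer.

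\smallskip
\noindent{\bf Step 3: proof of (ii).} Let $d=n-1$. The condition $q-p>\Gamma_2$ means $q(d-p)>p(d+\bar\alpha)$. Choose $\beta>\bar\alpha$ and $\nu$ with
\[
\frac{d+\beta}q<\nu<\frac{d-p}p .
\]
Let $\psi$ be a smooth cut-off between the balls of radii $1/2$ and $1$ in $\R^d$. For $i\ge1$ let $\delta_i=4^{-i}$ and $y_i=(2\delta_i,0,\dots,0)\in\R^d$. In $Q_1$ define
\[
g(x)=\sum_i\delta_i^{-\nu}\psi\Big(\frac{x'-y_i}{\delta_i}\Big),\qquad a(x)=\sum_i\delta_i^\beta\,\psi\Big(\frac{2(x'-y_i)}{\delta_i}\Big).
\]
The terms with different indices have disjoint supports, and $a\nabla g=0$. By~\eqref{bump}, $a\in W^{s,r}(Q_1)$. Moreover $g\in W^{1,p}(Q_1)$ and $E_0:=\cF_0[g,Q_1]\le C\sum_i\delta_i^{d-p-\nu p}<\infty$.

Let $U$ minimize $\cF_0$ in $g+W^{1,p}_0(Q_1)$, and let $T_i=\{|x'-y_i|<\delta_i/4\}\subset\R^d$. For almost every $x'\in T_i$ we have $a=\delta_i^\beta$ and $U(x',\pm1)=\delta_i^{-\nu}$. Since $\int a|U_{x_n}|^q\le E_0$,
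\begin{equation}\label{wire}
\fint_{T_i}\sup_{|t|<1}\big|\delta_i^\nu U(x',t)-1\big|^q\,dx'\le CE_0\,\delta_i^{\nu q-d-\beta}.
\end{equation}
The right-hand side tends to zero. For large $i$, we thus have $U\ge\delta_i^{-\nu}/2$ on $T_i'\times(-1,1)$, for some $T_i'\subset T_i$ of positive measure. Hence $U$ is unbounded near every point of the $x_n$-axis in $Q_1$.

\smallskip
\noindent{\bf Step 4: proof of (iii).} We contradict~\eqref{est} for the ball $B_{1/2}$.

Let $q-p=\Gamma_2$. Repeat Step 3 with $\beta=\bar\alpha$ and $\nu=(d-p)/p=(d+\beta)/q$. Keep only the $i$-th term of both sums, and multiply $g$ by a constant $M$. Then $E_0\le CM^p$, and~\eqref{wire} holds for $U/M$ with right-hand side $CM^{p-q}$. Fix $M$ large. As $i\to\infty$, the norms $\|a\|_{W^{s,r}}$ and $\|U\|_{W^{1,p}}$ stay bounded, while $\sup_{B_{1/6}}U\to\infty$. Therefore $\|\nabla U\|_{L^\infty(B_{1/6})}\to\infty$.

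Let $q-p=\Gamma_1$. In Step 1 we now have $\beta<\alpha$. Let $a_\rho$ be $a$ multiplied by a standard radial cut-off which vanishes in $B_{\rho/2}$ and equals $1$ outside $B_\rho$. By~\eqref{bump}, the weights $\rho^{\alpha-\beta}a_\rho$ are bounded in $W^{s,r}(B_1)$. With $M=\rho^{-(\alpha-\beta)/(q-p)}$, the function $U=Mu_\rho$ is a local minimizer for the weight $\rho^{\alpha-\beta}a_\rho$. For small $\rho$, Lemma~\ref{l:barrier} gives
\[
\|\nabla U\|_{L^p(B_1)}\le CM,\qquad\|\nabla U\|_{L^\infty(B_{1/6})}\ge cM\rho^{\gamma-1}=cM^{\alpha/(\alpha-\beta)}.
\]
Letting $\rho\to0$, we see that~\eqref{est} forces $\Theta\ge\alpha/(\alpha-\beta)$. This tends to infinity as $\gamma\downarrow\gamma_0$.\qed

\subsection{Proof of Theorem~\ref{thm:poly}}
Let $\gamma=1-\frac4{q-p}\in(0,1)$. We work with $X=(y,z,t)\in\R^N\times\R^{2N}\times\R$, so that $d=3N+1$, and set
\[
\sigma_1=|y|^2,\qquad\sigma_2=|z|^2,\qquad\sigma=\sigma_1-\sigma_2,\qquad P(X)=(t^2-\sigma)^2 .
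\]
For large $N$, weak diffusion in $y$ and $z$ acts as a drift in $\sigma$. We arrange two drifts of opposite sign, one dominant at small slopes and the other at large slopes. The intermediate slopes are placed near $\{P=0\}$, where $P_t/P$ is large.

For small $\delta>0$, let $\mu=\delta^{1/2}$, $\kappa_1=\delta^{-1}$, $\kappa_2=\delta^{-1-(q-2)/6}$, and
\begin{gather*}
\Phi(\zeta)=\Big(\zeta_t^2+\frac{\kappa_1}{2N}|\zeta_y|^2\Big)^{q/2}+\frac{\kappa_2}{2N}\big(|\zeta_y|^2+|\zeta_z|^2\big)^{q/2},\\
W(y,z)=1+\mu(\sigma_1-2\sigma_2)-3e^{(\sigma-1)/\delta},\qquad V=t^\gamma W(y/t,z/t).
\end{gather*}
Then $W(0)>0$. We regard $V$ as a function of $(\sigma_1,\sigma_2,t)$, which does not depend on $N$. By homogeneity, it suffices to compute on the set $\mathcal K=\{t=1,\ W\ge0\}$.

\smallskip
\noindent{\bf Step 1.} Let $g=|\nabla_{y,z}V|=2(\sigma_1V_{\sigma_1}^2+\sigma_2V_{\sigma_2}^2)^{1/2}$. We claim that, for small $\delta$, the set $\mathcal K$ is compact, $P$ and $V_t$ are positive on it, and
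\begin{equation}\label{R}
\mathcal R:=(q-1)V_{tt}+\frac{P_t}PV_t+\kappa_1V_{\sigma_1}+\kappa_2\Big(\frac g{V_t}\Big)^{q-2}(V_{\sigma_1}+2V_{\sigma_2})>0\qquad\text{on }\mathcal K .
\end{equation}
In this step constants do not depend on $\delta$.

Put $\ell=\mu(\sigma_1-2\sigma_2)=\mu(\sigma-\sigma_2)$ and $E=3\delta^{-1}e^{(\sigma-1)/\delta}$, so that $W=1+\ell-\delta E$. If $\sigma\ge1$, then $\delta E\ge3\sigma>1+\ell$. Hence, on $\mathcal K$,
\[
\sigma<1,\qquad-1\le\ell\le\mu,\qquad\sigma_1,\sigma_2\le3/\mu .
\]
At $t=1$ we have $P_t/P=4/(1-\sigma)$ and
\begin{gather*}
V_{\sigma_1}=\mu-E,\qquad V_{\sigma_2}=E-2\mu,\qquad V_t=\gamma-(2-\gamma)\ell+(2\sigma-\gamma\delta)E,\\
V_{tt}=(\gamma-1)V_t+2(2-\gamma)\ell-4\sigma E-2\sigma(2\sigma-\gamma\delta)E/\delta .
\end{gather*}
If $\sigma\le1/2$, then $E\le3\delta^{-1}e^{-1/(2\delta)}$, and all terms containing $E$ tend to zero uniformly with $\delta$. Considering also the case $1/2<\sigma<1$, we find on $\mathcal K$
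\[
c(1+E)\le V_t\le C(1+E),\qquad V_{tt}\ge-C(1+E/\delta).
\]
The last term in~\eqref{R} has the sign of $E-3\mu$. If $E\le3\mu$, then $g\le C\mu^{1/2}=C\delta^{1/4}$, so this term is at least $-C\delta^{(q-2)/12}\mu/\delta$. Since $\mu/\delta\to\infty$, for small $\delta$ we obtain
\[
\mathcal R\ge\frac\mu{2\delta}+\frac c{1-\sigma}+\kappa_2\Big(\frac g{V_t}\Big)^{q-2}(E-3\mu)_+-C\,\frac E\delta .
\]
One of the three nonnegative terms always exceeds $CE/\delta$:
\begin{itemize}
\item If $E\le\delta$, the first does.
\item If $\delta\le E\le\delta^{1/8}$, then $1-\sigma\le\delta\log(3/\delta^2)$, and the second does.
\item If $E\ge\delta^{1/8}$, then $\sigma_1\ge\sigma>1/2$, and so $g/V_t\ge cE/(1+E)\ge c\delta^{1/8}$. The third term is then at least $c\delta^{-(q-2)/24}E/\delta$.
\end{itemize}
This proves~\eqref{R}. We now fix $\delta$.

\smallskip
\noindent{\bf Step 2.} Let $f=(V_t^2+2\kappa_1\sigma_1V_{\sigma_1}^2/N)^{1/2}$. The $y$, $z$ and $t$ components of $q^{-1}\nabla\Phi(\nabla V)$ are
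\[
\frac yN\big(\kappa_1f^{q-2}+\kappa_2g^{q-2}\big)V_{\sigma_1},\qquad\frac zN\,\kappa_2g^{q-2}V_{\sigma_2},\qquad f^{q-2}V_t .
\]
As $q>4$, the function $g^{q-2}$ is $C^1$ in $(\sigma_1,\sigma_2,t)$. For any such function $h$ we have $\dv_y(yh)=Nh+2\sigma_1h_{\sigma_1}$ and $\dv_z(zh)=2Nh+2\sigma_2h_{\sigma_2}$. Therefore
\[
\dv\big(P\,\nabla\Phi(\nabla V)\big)=qPV_t^{q-2}\,\mathcal R+O(1/N)\qquad\text{uniformly on }\mathcal K .
\]
We fix $N$ so large that this is positive on $\mathcal K$ and that $(1-\gamma)p<d$.

\smallskip
\noindent{\bf Step 3.} In a Euclidean space, $|\zeta|^q$ is a constant multiple of the average of $|v\cdot\zeta|^q$ over the unit vectors $v$. Apply this to both terms of $\Phi$ and take Riemann sums. We see that $\Phi$ is a limit in $C^2_{loc}$ of finite sums
\[
\Phi_q(\zeta)=\sum_{i=1}^n|v_i\cdot\zeta|^q .
\]
Averaging with the reflected sum, we may assume that the family $(v_i)$ is invariant under $t\mapsto-t$. For a close approximation, the $v_i$ span $\R^d$ and $\dv(P\,\nabla\Phi_q(\nabla V))>0$ on $\mathcal K$.

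Let $\Phi_p(\zeta)=\sum_i|v_i\cdot\zeta|^p$. Since $p\ge2$, the function $\dv\nabla\Phi_p(\nabla V)$ is continuous. It has the same homogeneity as $\dv(P\,\nabla\Phi_q(\nabla V))$, because $(1-\gamma)(q-p)=4$. Hence Lemma~\ref{l:barrier} applies with the weight $\Lambda P$ for $\Lambda$ large. Let $u_0$ be the resulting minimizer in $B_1\subset\R^d$.

\smallskip
\noindent{\bf Step 4.} Define the surjection $T\colon\R^n\to\R^d$ by $Tx=\sum_ix_iv_i$. Let $\Omega\subset\R^n$ be a ball centered at $0$ with $T\Omega\subset B_1$, and set
\[
U=u_0\circ T,\qquad a=\Lambda P\circ T .
\]
Then $a$ is the square of a quadratic form, and $U_{x_i}=(v_i\cdot\nabla u_0)\circ T$. So $U$ is bounded and has finite energy.

Let $\phi\in W^{1,p}(\Omega)$ have compact support and finite energy, and let $\bar\phi(X)$ be its integral over the fiber $T^{-1}(X)$. Then $v_i\cdot\nabla\bar\phi$ is the fiber integral of $\phi_{x_i}$. By Jensen's inequality, $\bar\phi$ has finite energy, and so it is admissible in the equation for $u_0$. By Fubini's theorem,
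\[
\int A(x,\nabla U)\cdot\nabla\phi\,dx=c\int\widetilde A(X,\nabla u_0)\cdot\nabla\bar\phi\,dX=0 .
\]
By convexity, $U$ is a local minimizer of~\eqref{funct}. Since $T$ has a linear right inverse, Lemma~\ref{l:barrier} shows that $U$ is not $C^{0,\gamma'}$ near the origin for any $\gamma'>\gamma$.\qed

\end{document}
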